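\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PG}{\mathbf{P}^{\mathrm{Gin}}}
\newcommand{\EG}{\mathbf{E}^{\mathrm{Gin}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Gn}{\mathfrak{G}_n}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\Tr}{Tr}
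\DeclareMathOperator{\Spec}{Spec}

\title[A short proof for the rightmost eigenvalue]{A short proof of
universality for the rightmost eigenvalue of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the three-term asymptotics, due to
Cipolloni, Erd\H{o}s, Schr\"oder and Xu, for the rightmost eigenvalue of a
random matrix with i.i.d.\ complex entries. The proof uses neither
Hermitization nor a local law. It also yields the Gumbel limit, and it requires
only eleven moments and no density.
\end{abstract}

\maketitle

\section{Introduction}

Following May \cite{May}, the stability of a large system with unknown
interactions is often studied through the linear equation
\begin{equation}\label{ode}
  \frac{\dd}{\dd t}\bs u(t)=(-I+gX)\bs u(t),\qquad g>0,
\end{equation}
with a random $n\times n$ matrix $X$. All solutions of \eqref{ode} decay if and
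only if $g\max\Re\Spec(X)<1$. The rightmost eigenvalue of $X$ therefore
determines both the position of the stability threshold and the size of its
fluctuations.

Suppose that the entries of $X$ are independent copies of $n^{-1/2}\chi$, where
$\E\chi=\E\chi^2=0$ and $\E|\chi|^2=1$. The eigenvalues then fill the unit disk
\cite{Girko,Bai,TVcirc}, and under moment and regularity assumptions the
spectral radius is within $n^{-1/2+o(1)}$ of one \cite{AEK}. To describe the
rightmost eigenvalue on a finer scale, define $\Gn$ by
\begin{equation}\label{defG}
  \max\Re\Spec(X)=1+\sqrt{\frac{\gamma_n}{4n}}+\frac{\Gn}{\sqrt{4n\gamma_n}},
  \qquad \gamma_n:=\frac{\log n-5\log\log n-\log(2\pi^4)}{2}.
\end{equation}
For Gaussian $\chi$, that is for the \emph{Ginibre ensemble}, Bender
\cite{Bender} showed that $\Gn$ is asymptotically Gumbel; see also
\cite{CESXgin}. Cipolloni, Erd\H{o}s, Schr\"oder and Xu \cite{CESX} proved that
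$\Gn$ is tight whenever $\chi$ has all moments and a mildly regular density.
Cipolloni, Erd\H{o}s and Xu then obtained the analogous result for the spectral
radius \cite{CEX1}, and later the Gumbel limit for both quantities \cite{CEX2}.
Rates of convergence are studied in \cite{HM}. The purpose of this paper is to
prove the theorem of \cite{CESX}, together with the Gumbel limit of $\Gn$, by an
elementary argument. The only random matrix results that we quote are the
classical formulas for the eigenvalue density and the Schur form of a Ginibre
matrix.

The proofs in \cite{CESX,CEX1,CEX2} start from Girko's formula, which expresses
$\sum_{\sigma\in\Spec(X)}f(\sigma)$ as an integral of $\Delta f(z)$ against
$\log|\det(X-z)|$. The relevant test functions $f$ live on long and thin
domains, so the integral of $|\Delta f|$ is a positive power of $n$, and this
loss has to be recovered. In \cite{CESX} this takes the optimal local law for
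the Hermitization of $X-z$ from \cite{AEK,CES}, a new lower tail bound for its
smallest singular value, and two Green function comparisons with iterated
cumulant expansions. The proof in \cite{CEX2} uses in addition multi-resolvent
local laws and Dyson Brownian motion.

Our starting point is that no formula for the number of eigenvalues is needed.
The number $N(X)$ of eigenvalues in a domain $\Omega$ is \emph{locally constant}
on the set of matrices whose resolvent $R^z=(X-z)^{-1}$ is bounded for
$z\in\partial\Omega$. We multiply the indicator of $\{N=0\}$ by a smooth cutoff
that restricts the entries of $R^z$ on $\partial\Omega$. The product is a smooth
function of $X$, and \emph{all its derivatives fall on the cutoff}. These
derivatives are again products of entries of $R^z$, so the cutoff itself bounds
them deterministically. A single Lindeberg replacement now compares $X$ with a
Ginibre matrix, and no a priori information on the resolvent of $X$ is required.
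It remains to see that the cutoff is rarely active. This has to be checked only
for the Ginibre ensemble, where it follows from a one-step recursion in the
Schur form.

Several tools are borrowed. Lindeberg's method for general smooth functions is
developed in \cite{Chatterjee}. Building a regularity cutoff into the observable
is a device from the four moment theorem of Tao and Vu \cite{TV}. The
interpolation of the entry laws, and the idea of transferring resolvent bounds
from the Gaussian case by a self-consistent comparison, come from Knowles and
Yin \cite{KY}. A smoothed maximum was used to compare extremal spectral
statistics in \cite{LLM}. That two matching moments suffice at the edge of the
circular law was shown, through Hermitization, in \cite{CES}. Finally, our
recursion is a variant of the one used for eigenvector overlaps by Chalker and
Mehlig \cite{CM} and by Bourgade and Dubach \cite[Theorem 2.2]{BD}. To our
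knowledge, the use of a locally constant eigenvalue count in place of Girko's
formula is new in this problem.

\subsection*{Notations and conventions}
Throughout, $n$ is sufficiently large and $[n]:=\{1,\dots,n\}$. We write
$f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$ with a constant $C$ that depends only
on $C_0$ in Assumption~\ref{ass}. The coordinate vectors are denoted by
$\bs e_a$, and $\Delta^{ab}:=\bs e_a\bs e_b^*$. We use $\|\cdot\|$ for the
Euclidean and operator norms, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt
norm. For a smooth function $F$ of a matrix $Y=(y_{ab})\in\C^{n\times n}$ we set
\[
  \partial_{ab}:=\frac{\partial}{\partial y_{ab}},\qquad
  \bar\partial_{ab}:=\frac{\partial}{\partial \overline{y_{ab}}},\qquad
  |\nabla^k_{ab}F|:=\max_{0\le l\le k}
  \big|\partial_{ab}^{\,l}\bar\partial_{ab}^{\,k-l}F\big|.
\]
The resolvent is $R^z=R^z(Y):=(Y-z)^{-1}$. Probability and expectation for the
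complex Ginibre ensemble are denoted by $\PG$ and $\EG$.

\section{Main result and the proof ingredients}

\subsection{Statement of the main result}
Let $X$ be an $n\times n$ matrix with independent entries
$x_{ab}\stackrel{\dd}{=}n^{-1/2}\chi$.

\begin{assumption}\label{ass}
The complex random variable $\chi$ satisfies $\E\chi=\E\chi^2=0$,
$\E|\chi|^2=1$ and $\E|\chi|^{11}\le C_0$ for some constant $C_0$.
\end{assumption}

\begin{theorem}\label{main}
Let $X$ satisfy Assumption~\ref{ass}, let $\sigma_1,\dots,\sigma_n$ be its
eigenvalues, and let $\gamma_n$ and $\Gn$ be as in \eqref{defG}. There is an
absolute constant $c>0$ such that
\begin{equation}\label{tail}
  \P(|\Gn|>t)\lesssim e^{-t}+n^{-c},\qquad t\ge0 .
\end{equation}
In particular, for every sequence $C_n\to\infty$,
\begin{equation}\label{tight}
  \lim_{n\to\infty}\P\bigg(\Big|\max_{i\in[n]}\Re\sigma_i-1
  -\sqrt{\frac{\gamma_n}{4n}}\Big|\ge\frac{C_n}{\sqrt{4n\gamma_n}}\bigg)=0 .
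\end{equation}
Moreover, $\P(\Gn\le t)\to\exp(-e^{-t})$ for every fixed $t\in\R$.
\end{theorem}

\begin{remark}
Statement \eqref{tight} is the main theorem of \cite{CESX}, here under weaker
assumptions. Applying it to $e^{\ii\vartheta}X$ gives the same result in any
direction. The entries may also have different laws satisfying
Assumption~\ref{ass} with a common $C_0$; one only writes $\nu_{ab}$ for $\nu$
in Section~\ref{sec:lind}.
\end{remark}

\subsection{Proof ingredients}
We use two classical facts about the complex Ginibre ensemble; see
\cite{Ginibre}, \cite[Appendix 35]{Mehta} and \cite[Section 2.1]{BD}.

\begin{enumerate}
\item[(G1)] The eigenvalues, labelled in uniformly random order, have the joint
density $\frac1{n!}|\det[\phi_{k-1}(z_l)]_{k,l=1}^n|^2$, where the functions
\[
  \phi_k(z):=\sqrt{\frac{n^{k+1}}{\pi k!}}\,z^ke^{-n|z|^2/2}
\]
are orthonormal in $L^2(\C)$. Thus they form a determinantal process with kernel
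$K(z,\zeta)=\sum_{k=0}^{n-1}\phi_k(z)\overline{\phi_k(\zeta)}$ and intensity
\begin{equation}\label{rho}
  \rho(z):=K(z,z)=\frac n\pi e^{-n|z|^2}\sum_{k=0}^{n-1}\frac{(n|z|^2)^k}{k!}.
\end{equation}
\item[(G2)] A Ginibre matrix has the law of $UTU^*$, where $U$ is Haar unitary
and $T$ is an independent upper triangular matrix. The diagonal
$(\sigma_1,\dots,\sigma_n)$ of $T$ is distributed as in (G1). The entries above
the diagonal are i.i.d.\ centred complex Gaussians of variance $1/n$,
independent of the diagonal.
\end{enumerate}

We fix the following parameters, which are not optimized:
\begin{equation}\label{param}
  p:=1000,\qquad \epsilon:=10^{-6},\qquad r:=n^{-1/2-\epsilon},\qquad
  \ell:=\frac18\sqrt{\frac{\log n}{n}},\qquad
  L_t:=1+\frac{\gamma_n+t}{\sqrt{4n\gamma_n}} .
\end{equation}
Then $\Gn\le t$ means that no eigenvalue has real part larger than $L_t$. Since
$\gamma_n/\log n\to1/2$, we have $L_t\ge1+2\ell$ for $|t|\le\epsilon\gamma_n$.

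From (G1) and (G2) we will derive two estimates. The first one bounds the
Ginibre resolvent at points that are not too close to an eigenvalue.

\begin{proposition}\label{prop:res}
Let $\mathcal E_z$ be the event that $\min_k|\sigma_k-z|\ge r$. Uniformly in
$|z|\ge1+2\ell$ and $i\ne j$,
\[
  \EG\big[\one_{\mathcal E_z}|R^z_{ij}|^{2p}\big]\lesssim (n^{-1/4})^{2p},\qquad
  \EG\big[\one_{\mathcal E_z}|R^z_{ii}|^{2p}\big]\lesssim 1 .
\]
\end{proposition}

The second one is essentially the known Gaussian case of Theorem~\ref{main}
\cite{Bender,CESXgin}. We include a proof for completeness.

\begin{lemma}\label{lem:gin}
Let $\mu_t:=\int_{\Re z>L_t}\rho(z)\,\dd^2z$. Uniformly in
$|t|\le\epsilon\gamma_n$,
\begin{gather}
  \mu_t=(1+o(1))\,(1+t/\gamma_n)^{-5/2}\,e^{-t-t^2/(2\gamma_n)},\label{mu}\\
  \PG(\Gn\le t)=\exp\big(-(1+o(1))\mu_t\big),\label{void}\\
  \PG\big(\min_k|\Re\sigma_k-L_t|\le r\big)\lesssim n^{-\epsilon/3}.\label{strip}
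\end{gather}
\end{lemma}

\subsection{Sketch of the proof}
Informally, the power counting is as follows. By \eqref{strip} and
Proposition~\ref{prop:res}, the off-diagonal entries of the Ginibre resolvent
are of size about $n^{-1/4}$ along the whole line $\Re z=L_t$. We can therefore
afford to cut them off at $n^{-1/5}$. Since
$\partial_{ab}R_{ij}=-R_{ia}R_{bj}$, each derivative of the cutoff gains a
factor $n^{-1/5}$, unless some indices coincide. With two matching moments, the
cost of replacing all $n^2$ entries is then about
$n^2\cdot n^{-3/2}\cdot n^{-3/5}=n^{-1/10}$. The maximum over $z,i,j$ is smoothed
by an $\ell^{2p}$-norm, so the length of the line costs only a tiny power of
$n$.

\subsection{Comments on the real symmetry class}
Like the theorem proved in \cite{CESX}, Theorem~\ref{main} concerns complex
matrices. The comparison step uses only the matching of two moments, but
Proposition~\ref{prop:res} and Lemma~\ref{lem:gin} rest on (G1) and (G2). We
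make no claim in the real case.

\medskip
Section~\ref{sec:proof} constructs the observable and deduces
Theorem~\ref{main} from a comparison estimate, which is proved in
Section~\ref{sec:comp}. Proposition~\ref{prop:res} is proved in
Section~\ref{sec:res}, and Lemma~\ref{lem:gin} in the appendix.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $t$ with $|t|\le\epsilon\gamma_n$. For $Y\in\C^{n\times n}$ let $N(Y)$ be
the number of eigenvalues of $Y$, counted with multiplicity, in
\[
  \Omega:=\{z\in\C:\ \Re z>L_t,\ |z|<2n\}.
\]
Choose a set $\mathcal N\subset\partial\Omega$ of $O(n^2)$ points such that
every point of $\partial\Omega$ is at distance less than $1/n$ from
$\mathcal N$. Let $\mathcal I:=\mathcal N\times[n]^2$, so that
$|\mathcal I|\lesssim n^4$. For $\alpha=(z,i,j)\in\mathcal I$ define
\begin{equation}\label{Phi}
  w_{ij}:=\begin{cases}n^{-1/5},&i\ne j,\\ n^{1/100},&i=j,\end{cases}
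  \qquad Q_\alpha(Y):=\frac{R^z_{ij}(Y)}{w_{ij}},\qquad
  \Phi(Y):=\sum_{\alpha\in\mathcal I}|Q_\alpha(Y)|^{2p}.
\end{equation}
We put $\Phi(Y):=\infty$ if $Y$ has an eigenvalue in $\mathcal N$. Then
$\Phi:\C^{n\times n}\to[0,\infty]$ is continuous, and it is smooth where it is
finite. Fix a smooth function $\theta$ with values in $[0,1]$ that equals $1$ on
$[0,1/2]$ and $0$ on $[1,\infty]$. For $A\subset\{0,1,\dots,n\}$ our observable
is
\begin{equation}\label{F}
  F(Y):=\one\big(N(Y)\in A\big)\,\theta\big(\Phi(Y)\big).
\end{equation}

\begin{lemma}\label{lem:smooth}
Every matrix has a neighbourhood on which either $F=0$ or $F=\theta(\Phi)$
identically. In particular, $F$ is smooth on $\C^{n\times n}$.
\end{lemma}

\begin{proof}
Both $F$ and $\theta(\Phi)$ vanish on the open set $\{\Phi>1\}$. On the open set
$\{\Phi<2\}$ we have $|R^z_{ij}|\le2w_{ij}$, and hence
$\|R^z\|\le\|R^z\|_{\HS}\le n$, for all $z\in\mathcal N$. So every eigenvalue is
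at distance at least $1/n$ from $\mathcal N$, and none lies on $\partial\Omega$.
By continuity of the eigenvalues, $N$ is locally constant on $\{\Phi<2\}$.
\end{proof}

The following comparison is the only step that involves a non-Gaussian
resolvent.

\begin{proposition}\label{prop:comp}
Uniformly in $|t|\le\epsilon\gamma_n$ and in $A$, we have
$\big|\E F(X)-\EG F(X)\big|\lesssim n^{-1/20}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\E\|X\|_{\HS}^2=n$, Markov's inequality gives, for both ensembles,
\begin{equation}\label{crude}
  \P\big(\max_k|\sigma_k|\ge n\big)\le n^{-1}.
\end{equation}
Let $\mathcal E:=\bigcap_{z\in\mathcal N}\mathcal E_z$. An eigenvalue within
distance $r$ of $\partial\Omega$ is within distance $r$ of the line $\Re z=L_t$
or has modulus at least $n$. Hence $\PG(\mathcal E^c)\lesssim n^{-\epsilon/3}$
by \eqref{strip} and \eqref{crude}. By Proposition~\ref{prop:res},
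\[
  \EG[\one_{\mathcal E}\Phi]\lesssim|\mathcal I|\,(n^{-1/100})^{2p}
  \lesssim n^{-16}.
\]
It follows that $\PG(\Phi>1/2)\lesssim n^{-\epsilon/3}$.

Now $\one(N\in A)\ge F\ge\one(N\in A)-\one(\Phi>1/2)$, so
Proposition~\ref{prop:comp} gives
\[
  \P(N\in A)\ge\E F\ge\EG F-O(n^{-1/20})\ge\PG(N\in A)-O(n^{-\epsilon/3}).
\]
Using this for $A=\{0\}$ and for its complement, we find
$|\P(N=0)-\PG(N=0)|\lesssim n^{-\epsilon/3}$. Outside the event in
\eqref{crude}, $N=0$ is equivalent to $\Gn\le t$. By \eqref{void} we conclude
that
\begin{equation}\label{final}
  \P(\Gn\le t)=\exp\big(-(1+o(1))\mu_t\big)+O(n^{-\epsilon/3})
\end{equation}
uniformly in $|t|\le\epsilon\gamma_n$.

For fixed $t$ we have $\mu_t\to e^{-t}$ by \eqref{mu}, which gives the Gumbel
limit. For $0\le t\le\epsilon\gamma_n$, \eqref{mu} shows that
$\mu_t\lesssim e^{-t}$ and $\mu_{-t}\gtrsim e^{t/2}$. Thus \eqref{final} yields
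\[
  \P(|\Gn|>t)\lesssim\mu_t+e^{-\mu_{-t}/2}+n^{-\epsilon/3}
  \lesssim e^{-t}+n^{-\epsilon/3}.
\]
This extends to $t>\epsilon\gamma_n$ by monotonicity, because
$e^{-\epsilon\gamma_n}\le n^{-\epsilon/3}$. We have proved \eqref{tail} with
$c=\epsilon/3$, and \eqref{tight} follows by taking $t=C_n-1$.
\end{proof}

\section{Comparison with the Ginibre ensemble: Proof of
Proposition~\ref{prop:comp}}\label{sec:comp}

\subsection{A deterministic derivative bound}
For $Y\in\C^{n\times n}$ and $a,b\in[n]$ let
\[
  D_{ab}(Y):=\sup_{|s|\le n^{-1/4}}\big|\nabla_{ab}^3F(Y+s\Delta^{ab})\big| .
\]

\begin{lemma}\label{lem:der}
We have $\Lambda:=\sup_Y\sum_{a,b}D_{ab}(Y)\lesssim n^{3/2-1/20}$.
\end{lemma}

\begin{proof}
For $\alpha=(z,i,j)\in\mathcal I$ put
\[
  \kappa_\alpha^{ab}:=\frac{w_{ia}w_{bj}}{w_{ij}}+w_{ba}.
\]
If $a\ne i$, $b\ne j$ and $a\ne b$, then $\kappa_\alpha^{ab}\le2n^{-1/5}$. If
$(a,b)=(i,j)$, then $\kappa_\alpha^{ab}\le2n^{11/50}$. For each of the at most
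$3n$ remaining pairs $(a,b)$ we have $\kappa_\alpha^{ab}\le2n^{1/100}$. Hence,
for every $\alpha$,
\begin{equation}\label{kappa}
  \max_{a,b}\kappa_\alpha^{ab}\le2n^{11/50},\qquad
  \sum_{a,b}(\kappa_\alpha^{ab})^3\lesssim n^{7/5}.
\end{equation}

Fix $Y$. Since $F$ vanishes on the open set $\{\Phi>1\}$, only matrices
$Y'=Y+s\Delta^{ab}$ with $|s|\le n^{-1/4}$ and $\Phi(Y')\le1$ contribute to
$\sum_{a,b}D_{ab}(Y)$. If there is no such matrix, the sum is zero. Otherwise,
let $Y'$ be any of them. For $z\in\mathcal N$ the entries of $R:=R^z(Y')$
satisfy $|R_{ij}|\le w_{ij}$. For $|h|\le n^{-1/4}$ we thus have
$|hR_{ba}|\le1/2$, and the rank-one perturbation formula gives
\begin{equation}\label{rankone}
  R^z_{ij}(Y'-h\Delta^{ab})=R_{ij}+\frac{h\,R_{ia}R_{bj}}{1-hR_{ba}} .
\end{equation}
We use \eqref{rankone} twice.

First, expanding in $h$ shows that
$|\partial_{ab}^kQ_\alpha(Y')|\le k!\,(\kappa_\alpha^{ab})^k$ for $k\ge1$. As
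$Q_\alpha$ is holomorphic and $|Q_\alpha(Y')|\le1$, the Leibniz rule for
$Q_\alpha^p\,\overline{Q_\alpha}^{\,p}$ yields
\begin{equation}\label{derPhi}
  |\nabla^k_{ab}\Phi(Y')|\lesssim
  \sum_\alpha|Q_\alpha(Y')|^{2p-3}(\kappa_\alpha^{ab})^k,\qquad k=1,2,3 .
\end{equation}

Second, taking $h=s$ and using \eqref{kappa}, we see that $Q_\alpha(Y)$ is
finite and $|Q_\alpha(Y)-Q_\alpha(Y')|\le4n^{-3/100}\le n^{-1/50}$. The numbers
$q_\alpha:=|Q_\alpha(Y)|+n^{-1/50}$, which do not depend on $a,b,s$, therefore
satisfy
\[
  |Q_\alpha(Y')|\le q_\alpha\le|Q_\alpha(Y')|+2n^{-1/50},\qquad
  \sum_\alpha q_\alpha^{2p}\lesssim\Phi(Y')+|\mathcal I|\,n^{-40}\lesssim1 .
\]
Set
\[
  m_0:=\sum_\alpha q_\alpha^{2p-3},\qquad
  m_k^{ab}:=\sum_\alpha q_\alpha^{2p-3}(\kappa_\alpha^{ab})^k,\quad k=1,2,3 .
\]
By H\"older's inequality,
$m_0\lesssim|\mathcal I|^{3/(2p)}\lesssim n^{1/100}$ and
$m_k^{ab}\le m_0^{1-k/3}(m_3^{ab})^{k/3}$. Lemma~\ref{lem:smooth}, the chain rule
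and \eqref{derPhi} now give
\[
  |\nabla_{ab}^3F(Y')|\lesssim m_3^{ab}+m_1^{ab}m_2^{ab}+(m_1^{ab})^3
  \le(1+m_0)^2\,m_3^{ab}.
\]
The right-hand side does not depend on $s$, so it also bounds $D_{ab}(Y)$ up to
a constant. Summing over $a,b$ with \eqref{kappa}, we obtain
\[
  \sum_{a,b}D_{ab}(Y)\lesssim(1+m_0)^3\,n^{7/5}\lesssim n^{143/100}
  \le n^{3/2-1/20}.\qedhere
\]
\end{proof}

\subsection{Lindeberg replacement}\label{sec:lind}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
For all $Y$ and all $s\in\C$ we have
\begin{equation}\label{alls}
  |\nabla^3_{ab}F(Y+s\Delta^{ab})|\le D_{ab}(Y)+\Lambda n^2|s|^8 .
\end{equation}
Indeed, the first term suffices if $|s|\le n^{-1/4}$. Otherwise $n^2|s|^8>1$,
and the left-hand side never exceeds $\Lambda$.

Let $\nu$ and $\tilde\nu$ be the laws of an entry of $X$ and of a Ginibre
matrix. For $\tau\in[0,1]$, let $Y=(y_{ab})$ have i.i.d.\ entries with law
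$\tau\nu+(1-\tau)\tilde\nu$. Let $x\sim\nu$ and $\tilde x\sim\tilde\nu$ be
independent of $Y$, and let $Y^{ab}(s):=Y+(s-y_{ab})\Delta^{ab}$ be the matrix
$Y$ with its $(a,b)$ entry replaced by $s$. Differentiating the product measure,
we get
\begin{equation}\label{interp}
  \frac{\dd}{\dd\tau}\E F(Y)
  =\sum_{a,b}\E\big[F(Y^{ab}(x))-F(Y^{ab}(\tilde x))\big].
\end{equation}
Condition on $Y$ and expand $s\mapsto F(Y^{ab}(s))$ around $s=0$ to second order
in $s,\bar s$. The mixed moments of $x$ and $\tilde x$ agree up to order two, so
the Taylor polynomials cancel in expectation. Estimating the remainders by
\eqref{alls}, we bound the modulus of the $(a,b)$ term in \eqref{interp} by a
constant times
\[
  \E\Big[(|x|^3+|\tilde x|^3)
  \Big(D_{ab}(Y)+\Lambda n^2\big(|x|+|\tilde x|+|y_{ab}|\big)^8\Big)\Big]
  \lesssim n^{-3/2}\big(\E D_{ab}(Y)+\Lambda n^{-2}\big).
\]
Here we used the bound on the eleventh moment. Thus \eqref{interp} is
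$O(n^{-3/2}\Lambda)$, which is $O(n^{-1/20})$ by Lemma~\ref{lem:der}. Integration
over $\tau\in[0,1]$ completes the proof.
\end{proof}

\section{The Ginibre resolvent: Proof of Proposition~\ref{prop:res}}
\label{sec:res}

In this section $X=UTU^*$ as in (G2), $\E=\EG$, the point $z$ with
$|z|\ge1+2\ell$ is fixed, and $R=R^z(X)$. We begin with three elementary
inequalities.

The sum in \eqref{rho}, evaluated at $\zeta$, is at most $e^{n|\zeta|^2}$. For
$|\zeta|\ge1$ it is also at most $|\zeta|^{2n}e^n\le e^{2n(|\zeta|-1)+n}$. Hence
\begin{equation}\label{rhobound}
  \rho(\zeta)\le\frac n\pi\,e^{-n(|\zeta|-1)_+^2}.
\end{equation}
Next, Hadamard's inequality gives
$\det[K(\zeta_k,\zeta_l)]_{k,l=1}^m\le\prod_k\rho(\zeta_k)$. So, for any
measurable $g\ge0$,
\begin{equation}\label{laplace}
  \E\prod_{k=1}^n\big(1+g(\sigma_k)\big)
  =\sum_{m=0}^n\frac1{m!}\int_{\C^m}\det[K(\zeta_k,\zeta_l)]_{k,l=1}^m
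  \prod_{k=1}^mg(\zeta_k)\,\dd^2\zeta_k
  \le\exp\Big(\int_\C g\rho\Big).
\end{equation}
Finally, let $B$ be a deterministic matrix. Let $\bs v$ either have i.i.d.\
centred complex Gaussian entries or be uniform on a complex unit sphere. Then
\begin{equation}\label{chi}
  \E\|B\bs v\|^{2j}\le j!\,\big(\E\|B\bs v\|^2\big)^j,\qquad j=1,2,\dots
\end{equation}
In the Gaussian case $\|B\bs v\|^2$ is a nonnegative linear combination of
standard exponential variables, so \eqref{chi} follows from Minkowski's
inequality. A Gaussian vector with $\E\|\bs v\|^2=1$ is a uniform unit vector
times an independent length, and $\E\|\bs v\|^{2j}\ge1$. This gives the
spherical case.

\subsection{The Hilbert--Schmidt norm}
We claim that
\begin{equation}\label{HS}
  \E\Big[\one_{\mathcal E_z}\big(n^{-1}\|R\|_{\HS}^2\big)^p\Big]
  \lesssim n^{p/2}.
\end{equation}
Define
\[
  f(\zeta):=\frac{\one(|\zeta-z|\ge r)}{n|\zeta-z|^2}\le n^{2\epsilon},\qquad
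  g:=\sum_{j=1}^p(pf)^j .
\]
Condition on eigenvalues for which $\mathcal E_z$ holds. Let $B_k$ be the
inverse of the upper left $k\times k$ block of $T-z$. Put
$S_k:=1+n^{-1}\|B_k\|_{\HS}^2$, with $S_0:=1$, and note that
$S_n=1+n^{-1}\|R\|_{\HS}^2$. If $\bs t_k\in\C^{k-1}$ is the part of the $k$-th
column of $T$ above the diagonal, then
\[
  B_k=\begin{pmatrix}B_{k-1}&-(\sigma_k-z)^{-1}B_{k-1}\bs t_k\\
  0&(\sigma_k-z)^{-1}\end{pmatrix}.
\]
Consequently
\[
  S_k=S_{k-1}\big(1+f(\sigma_k)\xi_k\big),\qquad
  \xi_k:=\frac{1+\|B_{k-1}\bs t_k\|^2}{S_{k-1}} .
\]
Let $\E_k$ denote the expectation over $\bs t_k$, which is independent of
$B_{k-1}$. Since $\E_k\|B_{k-1}\bs t_k\|^2=S_{k-1}-1$, Minkowski's inequality and
\eqref{chi} give $\E_k\xi_k^j\le j!$. By the binomial theorem,
$\E_kS_k^p\le S_{k-1}^p(1+g(\sigma_k))$. We iterate this bound and then average
over the eigenvalues with \eqref{laplace}:
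\begin{equation}\label{Sn}
  \E\big[\one_{\mathcal E_z}S_n^p\big]
  \le\E\prod_{k=1}^n\big(1+g(\sigma_k)\big)\le\exp\Big(\int_\C g\rho\Big).
\end{equation}

We split the integral into three regions.
\begin{enumerate}
\item[(i)] If $|\zeta-z|>1$, then $g\lesssim1/n$. As $\int\rho=n$, this region
contributes $O(1)$.
\item[(ii)] If $|\zeta-z|\le1$ and $|\zeta|>1+\ell$, then $\rho\le n^{1-1/64}$
by \eqref{rhobound}, and $g\lesssim n^{2\epsilon p}f=n^{1/500}f$. This region
contributes $O(n^{1/500-1/64}\log(1/r))=o(1)$.
\item[(iii)] The set where $|\zeta-z|\le1$ and $|\zeta|\le1+\ell$ lies in the
half of the annulus $\{\ell\le|\zeta-z|\le1\}$ on which
$\Re[(\zeta-z)\bar z]<0$. Here $f\le(n\ell^2)^{-1}\le1$, so $g\le pf+Cf^2$.
Using $\rho\le n/\pi$ and polar coordinates around $z$, we bound the
contribution by
\[
  n\int_\ell^1\Big(\frac p{ns^2}+\frac C{n^2s^4}\Big)s\,\dd s
  \le p\log\frac1\ell+\frac{C}{n\ell^2}\le\frac p2\log n+O(1).
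\]
\end{enumerate}
Inserting these bounds into \eqref{Sn} proves \eqref{HS}.

\subsection{Individual entries}
Let $\bs x,\bs y$ be deterministic orthonormal vectors. We have
$\bs x^*R\bs y=\bs u^*B_n\bs v$, where $\bs v:=U^*\bs y$ is uniform on the unit
sphere of $\C^n$ and, given $\bs v$, the vector $\bs u:=U^*\bs x$ is uniform on
the unit sphere of $\bs v^\perp$. We apply \eqref{chi} first to $\bs u$ and then
to $\bs v$. Together with \eqref{HS}, this gives
\begin{equation}\label{off}
  \E\big[\one_{\mathcal E_z}|\bs x^*R\bs y|^{2p}\big]
  \le(p!)^2\,\E\bigg[\one_{\mathcal E_z}
  \Big(\frac{\|R\|_{\HS}^2}{n(n-1)}\Big)^p\bigg]\lesssim n^{-p/2}.
\end{equation}
The choice $\bs x=\bs e_i$, $\bs y=\bs e_j$ proves the off-diagonal bound.

For $k\ne i$ the vectors $\bs x_\pm:=(\bs e_i\pm\bs e_k)/\sqrt2$ are
orthonormal, and
\[
  R_{ii}-R_{kk}=\bs x_+^*R\bs x_-+\bs x_-^*R\bs x_+ .
\]
Averaging over $k$ and using \eqref{off}, we see that
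$\one_{\mathcal E_z}(R_{ii}-n^{-1}\Tr R)$ has $L^{2p}$-norm $O(n^{-1/4})$. It
remains to bound the trace. On $\mathcal E_z$,
\[
  |n^{-1}\Tr R|\le\sum_{k=1}^nh(\sigma_k),\qquad
  h(\zeta):=\frac{\one(|\zeta-z|\ge r)}{n|\zeta-z|}\le1 .
\]
The regions $|\zeta-z|\le1$ and $|\zeta-z|>1$ contribute at most $2$ and $1$ to
$\int h\rho$, respectively. Since $e^h\le1+2h$, \eqref{laplace} gives
$\E\exp(\sum_kh(\sigma_k))\le e^6$. Hence
$\E[\one_{\mathcal E_z}|n^{-1}\Tr R|^{2p}]\lesssim1$, and the diagonal bound
follows. \qed

\appendix
\section{Proof of Lemma~\ref{lem:gin}}

Write $\gamma=\gamma_n$. All estimates below are uniform in
$|t|\le\epsilon\gamma$.

\smallskip\noindent\emph{Step 1: The density outside the disk.}
Let $\delta:=|z|^2-1>0$ and $\psi(\delta):=\delta-\log(1+\delta)$. Substituting
$k=n-1-j$ in \eqref{rho} gives
\[
  \rho(z)=\frac n\pi\,\frac{n^ne^{-n}}{n!}\,e^{-n\psi(\delta)}
  \sum_{j\ge0}(1+\delta)^{-j-1}\prod_{i=1}^j\Big(1-\frac in\Big)_+ .
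\]
The product lies between $1-j(j+1)/(2n)$ and $1$. So the sum lies between
$\delta^{-1}-(1+\delta)/(n\delta^3)$ and $\delta^{-1}$. By Stirling's formula,
\begin{equation}\label{rhoasym}
  \rho(z)=(1+o(1))\sqrt{\frac n{2\pi^3}}\;\frac{e^{-n\psi(\delta)}}{\delta}
  \qquad\text{uniformly in }\delta\ge\ell .
\end{equation}

\smallskip\noindent\emph{Step 2: Proof of \eqref{mu} and \eqref{strip}.}
Let $d:=L_t^2-1$. Then
\begin{equation}\label{d}
  d=(1+O(\ell))\frac{\gamma+t}{\sqrt{n\gamma}},\qquad nd^2\to\infty,\qquad
  n\psi(d)=\frac\gamma2+t+\frac{t^2}{2\gamma}+o(1).
\end{equation}
For $u\ge-1$ and $v\in\R$ put
\[
  z=L_t+\frac u{2nd}+\frac{\ii v}{\sqrt{nd}},\qquad\text{so that}\qquad
  \delta-d=\frac{L_tu+v^2}{nd}+\frac{u^2}{4n^2d^2}.
\]
In particular $\delta\ge d/2\ge\ell$. We have $\psi'(d)=d/(1+d)$, and
$0\le\psi''\le1$ on $[0,\infty)$. Hence $n(\psi(\delta)-\psi(d))$ is at least
$(L_tu+v^2)/(1+d)$, and it converges to $u+v^2$ for fixed $u,v$. By
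\eqref{rhoasym},
\begin{equation}\label{dom}
  \frac{\rho(z)}{\rho(L_t)}\to e^{-u-v^2},\qquad
  \frac{\rho(z)}{\rho(L_t)}\lesssim e^{-(u+v^2)/2}.
\end{equation}
Dominated convergence on $\{u>0\}$ gives
\[
  \mu_t=(1+o(1))\frac{\sqrt\pi\,\rho(L_t)}{2(nd)^{3/2}}
  =(1+o(1))\frac{e^{-n\psi(d)}}{2^{3/2}\pi\,n\,d^{5/2}} .
\]
The definition of $\gamma$ implies
$e^{-\gamma/2}=(1+o(1))\,2^{3/2}\pi\,n^{-1/4}\gamma^{5/4}$. Together with
\eqref{d}, this proves \eqref{mu}.

The strip $|\Re z-L_t|\le r$ corresponds to
$|u|\le2ndr\lesssim n^{-\epsilon}\sqrt{\log n}$. By \eqref{dom}, the expected
number of eigenvalues in it is $O(\mu_tn^{-\epsilon}\sqrt{\log n})$. Since
$\mu_t\lesssim e^{\epsilon\gamma}\le n^{\epsilon/2}$, we obtain \eqref{strip}.

\smallskip\noindent\emph{Step 3: Proof of \eqref{void}.}
By (G1) and Andr\'eief's identity,
\[
  \PG(\Gn\le t)=\det(I-\Gamma),\qquad
  \Gamma_{kl}:=\int_{\Re z>L_t}\phi_k(z)\overline{\phi_l(z)}\,\dd^2z,
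  \quad0\le k,l<n .
\]
We have $\Tr\Gamma=\mu_t$ and $0\le\Gamma\le\Gamma'$, where $\Gamma'$ is the
corresponding matrix for the larger set $\{|z|>L_t\}$. By rotational symmetry
$\Gamma'$ is diagonal. Its entry $\Gamma'_{kk}$ is the probability that a Gamma
variable with mean and variance $k+1\le n$ exceeds $n(1+d)$. Chebyshev's
inequality thus gives $\|\Gamma\|\le(nd^2)^{-1}=o(1)$. Therefore
$\log\det(I-\Gamma)=-(1+o(1))\Tr\Gamma$, which is \eqref{void}. \qed

\end{document}
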